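# Mixed phases of the self-dual quasiperiodic chain with power-law hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-dual Aubry–André chain whose hopping amplitudes and potential harmonics both decay with exponent $p$. Finite-size numerics indicated that localized and extended states coexist on both sides of its self-dual point $V=2$. We prove this in the infinite system for $p$ slightly above 1. Point spectrum and absolutely continuous spectrum coexist at every $V\neq2$ in $[V_*,4/V_*]$, where $V_*=C(p-1)\log\frac1{p-1}$. The mixed phases therefore reach the self-dual point, and they cover every $V\ne2$ as $p\to1$. For $p$ slightly below 1, we prove that localized states survive the thermodynamic limit at arbitrarily weak potential, and that absolutely continuous spectrum survives at arbitrarily strong potential.

## I. Introduction

In the Aubry–André model [1], all states localize at the same coupling. Gopalakrishnan [2] introduced a long-range version with the same self-duality. Its unfrustrated form is

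$$
(H(\theta)\phi)(n)=\sum_{m\ne0}\frac{\phi(n+m)}{|m|^{p}}+V\sum_{m>0}\frac{\cos 2\pi m(\theta+n\alpha)}{m^{p}}\,\phi(n), \tag{1}
$$

with $\alpha$ the golden ratio. For $p<1$ both terms are unbounded but bounded below, and $H$ is their form sum. Duality exchanges $V$ and $4/V$.

The main finding of Ref. [2], from chains of a few thousand sites, is a pair of mixed phases for $1<p\lesssim2.1$. In particular, localized states appear at $V<2$. Apparently localized states were also seen for $p<1$, and their fate in the infinite system was left open.

Related work includes perturbation theory [3] and numerics for a cosine potential [4]. Localization theorems for power-law hopping treat weak hopping in cosine-type [5,6] or monotone [7] potentials. Coexistence of spectral types has been proved for certain nearest-neighbor chains, using transfer matrices [8,9]. These results do not cover Eq. (1), which has no transfer matrix and has a singular, nonmonotone potential. Moreover, the localized states in question occur where the hopping is the larger term. To our knowledge, neither mixed phase has been established before.

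We say that $H$ *has localized states* if, for almost every $\theta$, it has eigenvectors in $\ell^1(\mathbb Z)$. It *has extended states* if, for almost every $\theta$, it has absolutely continuous spectrum. By translation covariance, the corresponding spectral projection then has positive trace per site.

**Theorem.** There are absolute constants $s_0,C_*,V_1>0$ with the following properties.

**(a)** Let $1<p<1+s_0$ and $V_*=C_*(p-1)\log\frac1{p-1}$. For every $V\in[V_*,4/V_*]$ with $V\neq2$, $H$ has both localized and extended states.

**(b)** Let $1-s_0<p<1$. Then $H$ has localized states for every $0<V<V_1$, and extended states for every $V>4/V_1$.

In (a), the extended states that we construct lie above the localized ones in energy when $V<2$, and below them when $V>2$. The extended states in (b) occur in an unbounded potential, which is impossible for nearest-neighbor hopping [10].

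Section II explains the mechanism. Section III derives the theorem from five lemmas, which are proved in the appendices. Section IV lists what remains open.

## II. Expectations

This section is heuristic and is not used in the proof. Write $e(x)=e^{2\pi ix}$ and

$$
H=T(\hat k)+\lambda T(\hat x),\qquad T(k)=\sum_{m\neq0}|m|^{-p}e(mk),\qquad \lambda=V/2 .
$$

Here $\hat k$ is the momentum and $\hat x$ is multiplication by $\theta+n\alpha$. Both take values on the circle $[-\frac12,\frac12)$.

*Two dilute subsystems.* Near $p=1$, $T$ has a tall peak, $T(k)\approx2\log(1/|k|)$. A high energy $E$ is resonant with plane waves of momentum $k_0\approx e^{-E/2}$, and with sites of phase $x_0\approx e^{-E/V}$. For any $V<2$ we have $x_0\ll k_0$. This ratio is the small parameter.

*Minority states.* A harmonic $q\sim1/k_0$ of the potential opens a Bragg gap of width about $k_0$ for the plane waves. Inside this gap the resonant sites cannot radiate. They are also too dilute to hybridize with each other, so they host localized states.

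*Majority states.* For $p>1$ the peak is finite. Above $\lambda T(0)$ no site is resonant, and plane waves propagate.

## III. Phase diagram of the unfrustrated model

### A. Cutting off the peaks

By duality we may take $0<\lambda\le 1$. Put $s=p-1$, $\sigma=|s|\le\frac14$ and $\langle n\rangle=1+|n|$. The constants $c,C$ are absolute, and $e_0$ is the unit vector at the origin.

We use two properties of $\alpha$. First, $|l\alpha|_{\mathbb T}\ge c/|l|$, where $|\cdot|_{\mathbb T}$ is the distance to $\mathbb Z$. Second, the points $l\alpha$ with $|l|\le N$ are $C/N$-dense. The first property gives

$$
\sum_{l\ne0,\ |l\alpha|_{\mathbb T}\le w}\langle l\rangle^{-1-\sigma}\le Cw/\sigma . \tag{2}
$$

The standard expansion of the polylogarithm reads $T(k)=2\zeta(p)-c_s|k|^s+O(k^2)$. Here $c_s=2/s+O(1)$, and the remainder is smooth uniformly in $s$. We rescale energy and use $P=T/|c_s|$ in place of $T$. Then

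$$
\begin{aligned}
P(k)&=P(0)-|k|^s+O(\sigma k^2),\quad P(0)=1+O(\sigma) &&(s>0),\\
P(k)&=|k|^s-1+O(\sigma) &&(s<0).
\end{aligned}
$$

In both cases $P'(k)=-\sigma k^{s-1}(1+O(k))$ for $k>0$.

Fix a smooth even function $\beta$ that is positive on $(-1,1)$, vanishes elsewhere, and has $\hat\beta\ge0$. For small $K$ define the peak $P^K$ and the remainder $P_K$ by

$$
P^K(k)=\frac{\int_0^K\beta(k/r)r^{s-1}dr}{|c_s|\int_0^\infty\hat\beta(r)r^s\,dr},\qquad P_K=P-P^K .
$$

The peak is nonnegative, supported in $|k|\le K$, and at least $c\sigma K^s$ on $|k|\le K/2$. For $m\ne0$, the coefficient $\hat P_K(m)$ is proportional to $\int_K^\infty\hat\beta(mr)r^sdr$. Hence $\hat P_K(0)=O(\sigma)$ and

$$
\begin{gathered}
0\le\hat P_K(m)\le C\sigma|m|^{-p}\langle Km\rangle^{-4},\qquad \hat P_K(m)\ge c\sigma|m|^{-p}\ \text{ if } K|m|\le c,\\
|P_K^{(l)}(k)|\le C\sigma(K+|k|)^{s-l}\qquad(l=1,2).
\end{gathered}\tag{3}
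$$

It follows that $P_K\le P_K(0)=P(K)+O(\sigma K^s)$ and $\|\hat P_K\|_1=P_K(0)+O(\sigma)$. For $s>0$ we also get $P^K(0)=K^s(1+O(\sigma))$.

**Norms.** We use norms of Jaffard type [11]. Let $\|f\|_\sigma=C\sigma^{-1}\sup_n\langle n\rangle^{1+\sigma}|\hat f(n)|$, with $C$ large enough that this norm is submultiplicative and dominates $\|\hat f\|_1$. For an operator $X=\sum_je(j\hat x)X_j(\hat k)$, set

$$
N_1(X)=\sum_j\|X_j\|_\sigma,\qquad N_*(X)=\sup_j\langle j\rangle^{1+\sigma}\|X_j\|_\sigma .
$$

The norm $N_1$ is submultiplicative and dominates the operator norm, and $N_1\le C\sigma^{-1}N_*$. The duality $\hat x\to\hat k$, $\hat k\to-\hat x$ preserves $N_*$. The position matrices of $X$ obey $|X(\theta)_{nm}|\le N_1(X)\langle n-m\rangle^{-1-\sigma}$. Its momentum matrices are $\hat X(k)_{jl}=X_{j-l}(k+l\alpha)$.

**Renormalized energies.** Let $H_{K,\delta}=P_K(\hat k)+\lambda P_\delta(\hat x)$ and $G=(E-H_{K,\delta})^{-1}$. The diagonal elements $g(k)=\hat G(k)_{00}$ and $\gamma(x)=G(x)_{00}$ are even functions. Define

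$$
\mathcal E(k)=\frac1{g(k)}+P_K(k),\qquad \mathcal F(x)=\frac1{\gamma(x)}+\lambda P_\delta(x).
$$

Let $\psi$ and $\tilde\psi$ be the zeroth columns of $\hat G(0)$ and $G(0)$, normalized to equal 1 at the origin. For $s>0$, the detunings from the tops of the two peaks are

$$
u=\mathcal E(0)-P(0),\qquad v=\mathcal F(0)-\lambda P(0).
$$

**Lemma 1 (starting scale).** Suppose $E\ge\sigma$ and $\|\hat P_K\|_1+\lambda\|\hat P_\delta\|_1\le0.9E$. Then $N_*(G)\le C\sigma^{-2}(K\delta)^{-2\sigma}$. Both $\mathcal E$ and $\mathcal F$ equal $E+O(\sigma)$. Both $\psi$ and $\tilde\psi$ are within $C\sigma/E$ of $e_0$ in $\ell^2$.

Fix a large absolute constant $C_0$. We say that $(R_K)$ holds with parameter $Y$ if $E$ lies above the spectra of all position and momentum matrices of $H_{K,\delta}$, and

$$
N_*(G),\ \ |E|+\|H_{K,\delta}\|,\ \ \sigma^{-1},\ \ \lambda^{-1},\ \ K^{-\sigma}\ \le Y,\qquad K\le Y^{-C_0}.
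$$

Condition $(R_\delta)$ has $\delta$ in place of $K$ in the last two bounds. The symbols $\lesssim$ and $\tilde O$ hide a factor $Y^{C}$, with an exponent independent of $C_0$.

**Lemma 2 (lowering a cutoff).** Under $(R_K)$, $|\mathcal E'(k)|\lesssim1$ for $|k|\le K$.

Suppose also that $s>0$, $0\le K'\le K$, and $u+P^{K'}(0)\ge1/Y$. Then $E$ lies above the spectrum of $H_{K',\delta}$, whose resolvent has $N_*\lesssim1$. The quantities $u,v,\psi,\tilde\psi$ change by at most $K^{1/3}$.

The dual statements hold under $(R_\delta)$, for $\mathcal F$ and with the condition $v+\lambda P^{\delta'}(0)\ge1/Y$.

**Lemma 3 (Bragg gap).** Assume $(R_K)$. Suppose that

$$
4k_0\le K\le k_0^{0.7},\qquad k_0^{-\sigma}\le Y,\qquad 0<\delta\le k_0^2,\qquad \mathcal E(k_0)=P(k_0),
$$

and that $q\alpha\equiv-2k_0\pmod1$ for an integer $q$ with $|q|\le Y^2/k_0$. Then $G^{\rm new}=(E-H_{0,\delta})^{-1}$ exists, and

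$$
N_1(G^{\rm new})\lesssim k_0^{-1},\qquad \sup_x|\gamma^{\rm new}(x)-\gamma(x)|\lesssim k_0^{0.2}.
$$

**Lemma 4 (localization on the peaks).** There is an absolute constant $C_1$ with the following property. Let $0<\mu,\mu'\le1$, and suppose that $G=(E_*-\mu'P(\hat k)-\mu P_\delta(\hat x))^{-1}$ exists, with $E_*$ real. Assume that for some $Z$ and $x_0>0$,

$$
N_1(G),\ \sigma^{-1},\ \mu^{-1},\ x_0^{-\sigma}\le Z,\qquad\gamma\ge1/Z,\qquad\delta\le Z^{-C_1},\qquad x_0\le\delta^2,
$$

$$
\big|1/\gamma(x)+\mu P_\delta(x)-\mu P(x_0)\big|\le\mu\sigma x_0^s/10\qquad(|x|\le\delta). \tag{4}
$$

Then, for $\theta$ in a set $\Theta$ of positive measure, $\mu'P(\hat k)+\mu P(\hat x)$ has an eigenvector $\phi_\theta\in\ell^1$ with eigenvalue $E(\theta)$. These are measurable in $\theta$, and

$$
|E(\theta)-E_*|\le1/Z,\qquad |E(\theta)-E(\theta')|\ge|\theta-\theta'| .
$$

**Lemma 5 (duality).** Under the conclusion of Lemma 4, $\mu'P(\hat k)+\mu P(\hat x)$ has localized states. Its dual $\mu P(\hat k)+\mu'P(\hat x)$ has extended states at the energies $E(\Theta)$.

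We fix the remaining constants in the following order. Let $C_2\ge2$ bound the exponents hidden in Lemmas 2 and 3. Put $M=C_2^2$, $A=3C_1$ and $B=2A$. Then choose $\varepsilon$ small, $C_*$ large, and finally $s_0$ and $V_1$ small.

### B. Mixed phases for $p>1$

Fix $\lambda\in[V_*/2,1)$. The main difficulty is that $1-\lambda$ may be far smaller than the self-energy corrections. We use self-duality to show that these corrections cancel in $v-u$.

**Scales.** Let

$$
K=(1-\lambda)^{3/(4s)},\qquad K_n=K^{M^{n-N}}\quad(0\le n\le N),
$$

where $N\ge1$ is minimal with $K_0^s\ge1-\lambda/10$. Put $Y_n=K_n^{-\varepsilon}$ and $\Delta_n=P^{K_n}(0)$. Minimality gives $K_0\le e^{-\lambda/(10Ms)}$. Thus $Y_0\ge s^{-10}$ when $C_*$ is large.

We consider $H_{K_n,K_n}$ at a variable coupling $\lambda'$, and write $u_n,v_n$ for its detunings. Define

$$
\begin{aligned}
\Omega_0&=\{(E,\lambda'):\ \lambda\le\lambda'\le1,\ \ \lambda'/2\le E\le2+2\lambda'\},\\
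\Omega_{n+1}&=\{(E,\lambda')\in\Omega_n:\ u_n\ge-(1-\lambda/8)\Delta_{n+1},\ \ v_n\ge-\lambda\Delta_{n+1}/2\}.
\end{aligned}
$$

Lemma 1 applies on $\Omega_0$, because $\|\hat P_{K_0}\|_1\le\lambda/10+O(s)$. On $\Omega_{n+1}$, the margins required by Lemma 2 are at least $\lambda\Delta_{n+1}/8\ge2/Y_n$. We apply that lemma once in $k$ and once in $x$.

By induction, $(R_K)$ and $(R_\delta)$ hold for $H_{K_n,K_n}$ on $\Omega_n$, with parameter $Y_n$. The detunings change by at most $4K_n^{1/3}$ in total after stage $n$. The vectors $\psi,\tilde\psi$ stay within $r=Cs/\lambda'\ll1$ of $e_0$.

**Distance from self-duality.** Differentiating the resolvent gives

$$
\begin{aligned}
\partial_Eu_n&=\|\psi\|^2=1+O(r^2),\qquad \partial_Ev_n=\|\tilde\psi\|^2=1+O(r^2),\\
\partial_{\lambda'}u_n&=-\langle\psi,\hat P_{K_n}*\psi\rangle=O(s+r^2),\\
\partial_{\lambda'}v_n&=-P(0)-\sum_{j\ne0}\tilde\psi(j)^2P_{K_n}(j\alpha)=-1+O(s+r^2).
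\end{aligned}
$$

Both detunings therefore increase along the path $(E+2t,\lambda+t)$. By induction on $n$, such a path starting in $\Omega_n$ stays in $\Omega_n$ until $\lambda'=1$. At that endpoint $u_n=v_n$ exactly, by duality. Integrating back along the path, we obtain

$$
v_n-u_n=(1-\lambda)(1+O(s))\qquad\text{for }(E,\lambda)\in\Omega_n. \tag{5}
$$

**Available energies.** Now set $\lambda'=\lambda$, $Y=Y_N$, and $\omega=\lambda(1-\lambda)^B/100$. Note that $\omega\ge1/Y$.

The energy $E=2$ lies in $\Omega_N$, with both detunings positive. Decrease $E$ continuously. As long as $v_N\ge-2\omega$, Eq. (5) gives

$$
v_n\ge-2\omega-4K_n^{1/3},\qquad u_n\ge-(1-\lambda)\big(1+\lambda/50+O(s)\big)-4K_n^{1/3}.
$$

Since $\Delta_{n+1}\ge\Delta_N=(1-\lambda)^{3/4}(1+O(s))$, the inequalities defining each $\Omega_{n+1}$ hold strictly. Also $E=v_0+\lambda+O(s)>0.9\lambda$. So we reach $v_N=-2\omega$ without leaving $\Omega_N$.

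**Majority states.** In this range of energies, choose $E$ with $u_N=-\omega$. Then $v_N\ge(1-\lambda)/2$ by Eq. (5), and Lemma 2 removes the cutoff in $x$ entirely.

For the resulting operator $H_{K,0}$, Lemma 2 also shows that $\mathcal E$ varies by at most $K^{1/2}$ on $|k|\le K$. Define $x_0$ by $P(x_0)=\mathcal E(0)$. Then $x_0^s\in[\omega/2,2\omega]$, so $x_0\le K^2$.

Lemma 4 now applies to the dual operator $\lambda P(\hat k)+P(\hat x)$, with cutoff $K$ and $Z=Y^{C_2+2}$. By Lemma 5, there are localized states at coupling $4/V$ and extended states at coupling $V$.

**Minority states.** Next take the energies with $-2\omega\le v_N\le-\omega$, and put $\delta=K^A$. Since $\lambda P^\delta(0)\ge50\omega$, Lemma 2 takes us to $H_{K,\delta}$. This operator satisfies $(R_K)$ and $(R_\delta)$ with parameter $Y^{C_2}$.

The equation $\mathcal E(k)=P(k)$ has a unique solution in $(0,K)$, which is continuous in $E$. It satisfies

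$$
k^s=-u_N+O(K^{1/3})=(1-\lambda)(1+O(s))+|v_N| .
$$

Hence $k^{0.8}\le K\le k^{0.7}$. As $E$ varies, $k^s$ moves by at least $\omega/3$, so $k$ covers an interval of relative length at least $1/Y$. We can therefore choose $E$ such that $k=k_0$ satisfies $2k_0\equiv-q\alpha$ with $|q|\le CY/k_0$.

Lemma 3 now gives $N_1(G^{\rm new})\le Z:=K^{-3}$. Together with Lemma 2, it also gives

$$
|1/\gamma^{\rm new}(x)+\lambda P_\delta(x)-\mathcal F(0)|\le K^{0.1}\qquad(|x|\le\delta). \tag{6}
$$

Define $x_0$ by $\lambda P(x_0)=\mathcal F(0)$. Then $\lambda x_0^s\in[\omega/2,3\omega]$, so $x_0\le K^B=\delta^2$, and Eq. (6) implies Eq. (4). Lemmas 4 and 5 give localized states at $V$ and extended states at $4/V$.

This proves part (a). The majority energy exceeds the minority energy by at least $(1-\lambda)/3$, which gives the ordering stated in Sec. I. ∎

### C. Long-range potentials: $p<1$

Let $\lambda<V_1/2$. Choose a Fibonacci number $|q|$ and its sign so that $q\alpha\equiv-2k_0$, with $k_0>0$ within a constant factor of $(\lambda\sigma)^{10/\varepsilon}$. Put $K=k_0^{3/4}$, $\delta=K^A$ and $Y=K^{-\varepsilon}$.

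For small $s_0$ we have $P(k_0)\gg\sigma$ and $K^{-B\sigma}\le C\lambda^{-1/2}$. Convexity of the exponential then gives

$$
P(K)\le0.76\,P(k_0),\qquad\lambda P(K^B)\le CB\lambda^{1/2}P(k_0)\le P(k_0)/20 .
$$

Thus Lemma 1 applies for $E/P(k_0)\in[0.95,1.05]$, and $(R_K)$ and $(R_\delta)$ hold there. Since $\mathcal E=E+O(\sigma)$, one of these energies satisfies $\mathcal E(k_0)=P(k_0)$.

Lemmas 2 and 3 again give Eq. (6) and $N_1(G^{\rm new})\le Z:=K^{-3}$. The solution of $\lambda P(x_0)=\mathcal F(0)$ has $x_0\le K^B$ and $1\le x_0^s\le Y$. Lemmas 4 and 5 therefore apply, which proves part (b). ∎

## IV. Conclusions and outlook

For $p$ slightly above 1, both mixed phases of Ref. [2] exist in the thermodynamic limit and extend all the way to $V=2$. Any purely extended or purely localized phase is confined to $V<V_*$ or $V>4/V_*$. The minority states also persist for $p$ slightly below 1. The proof works for every badly approximable frequency, with constants that depend on the frequency.

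The constant $s_0$ is small, and we have not estimated it. The proof does not locate the upper boundary near $p\approx2.1$ reported in Ref. [2], and it excludes the lines $p=1$ and $V=2$. It also does not rule out an additional singular continuous component.

## Appendix A: Changing the cutoffs

**Proof of Lemma 1.** Put $f=|\hat P_K|$ and $\tilde f=\lambda|\hat P_\delta|$. The coefficient of $e(j\hat x)e(n\hat k)$ in $H_{K,\delta}^r$ has modulus at most $\sum_i\binom ri f^{*i}(n)\tilde f^{*(r-i)}(j)$. We use

$$
\langle n_1+\dots+n_i\rangle^{1+\sigma}\le i\sum_l\langle n_l\rangle^{1+\sigma}. \tag{7}
$$

With Eq. (3), this gives $\langle n\rangle^{1+\sigma}f^{*i}(n)\le C(1+i)^2K^{-2\sigma}(\|f\|_1+E/40)^i$, and similarly for $\tilde f$. Summing the Neumann series bounds $N_*(G)$.

Let $H'$ be the momentum matrix with site 0 deleted, and let $h$ be the deleted column. Then $\|h\|_2\le C\sigma$ and $\|H'\|\le0.9E$. The Schur formulas

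$$
\psi-e_0=(E-H')^{-1}h,\qquad \mathcal E=E-\lambda\hat P_\delta(0)-\langle h,(E-H')^{-1}h\rangle
$$

and their duals give the other claims. ∎

**A Fourier bound.** Let $d(k)$ be the distance to a set of at most three points. Suppose $f$ is continuous, $|f|\le1$, and $|f^{(l)}|\le d^{\sigma-l}$ for $l=1,2$. Then

$$
\|f\|_\sigma\le C\sigma^{-2}. \tag{8}
$$

To see this, integrate $\hat f(n)$ by parts once on the whole circle, and a second time on $\{d>1/|n|\}$. The result is $|\hat f(n)|\le C\sigma^{-1}|n|^{-1-\sigma}$.

**A resolvent formula.** Assume $(R_K)$. Then $g,\gamma\ge1/Y$. Differentiating $\hat G(k)$ gives $|\partial_k^lG_j|\lesssim K^{-l}$ for $l\le2$. Let $\Pi$ be the projection on $|\hat k|\le K$, and set

$$
R=\sum_{0<|j\alpha|_{\mathbb T}\le2K}e(j\hat x)G_j(\hat k).
$$

Then $\Pi G\Pi=\Pi(g+R)\Pi$, and $N_1(R)\lesssim K$ by Eq. (2).

Let $a=a(\hat k)$ be real and supported in $|k|\le K$. Suppose a bounded operator $\mathcal T=\Pi\mathcal T\Pi$ satisfies

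$$
\mathcal T=a\,[1+(g+R)\mathcal T]. \tag{9}
$$

Then $\mathcal T=a(1+G\mathcal T)$, so $G+G\mathcal TG$ is a right inverse of $E-H_{K,\delta}-a$. By self-adjointness it is the inverse. This remains valid for unbounded $a$, provided the bracket in Eq. (9) maps into the domain of $a$.

**Proof of Lemma 2.** Differentiating $g$ gives

$$
\mathcal E'(k)=\sum_{l\ne0}\frac{G_l(k)^2}{g(k)^2}\,P_K'(k+l\alpha).
$$

For $|k|\le K$, Eq. (3) gives $|P_K'(k+l\alpha)|\lesssim1/|l\alpha|_{\mathbb T}\le C|l|$. Since $G_l^2\lesssim\langle l\rangle^{-2-2\sigma}$, we get $|\mathcal E'|\lesssim1$.

Now take $a=P^K-P^{K'}\ge0$. On $|k|\le K$,

$$
1/g-a=\mathcal E-P_{K'}\ge u+P^{K'}(0)-\tilde O(K)\ge1/(2Y).
$$

By Eqs. (3) and (8), the function $\tau=a/(1-ag)$ has $\|\tau\|_\sigma\lesssim1$. The series $\mathcal T=\sum_{r\ge0}(\tau R)^r\tau$ solves Eq. (9), and $N_1(\mathcal T-\tau)\lesssim K$.

Equation (7) implies $N_*(X^r)\le r^2N_*(X)N_1(X)^{r-1}$. Hence $N_*(\mathcal T)\lesssim1$, and the same bound holds for the new resolvent. The argument applies equally to $ta$ for $0\le t\le1$, so the spectrum never crosses $E$.

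In momentum space at $k=0$, Eq. (2) gives $\tau Ge_0=\tau(0)g(0)e_0+\tilde O(K)$. Therefore

$$
G^{\rm new}e_0=\frac{Ge_0}{1-a(0)g(0)}+\tilde O(K),
$$

so $\psi$ and $u$ change by $\tilde O(K)$. In position space, $\|\Pi Ge_0\|_2\le(2K)^{1/2}\|Ge_0\|_1\lesssim K^{1/2}$. So $\tilde\psi$ and $v$ change by $\tilde O(K^{1/2})$.

The dual statements follow in the same way, because duality preserves $N_*$. ∎

## Appendix B: The Bragg gap

We prove Lemma 3. Take $a=P^K$, and set

$$
\Phi=1/g-a=\mathcal E-P,\qquad D=1/a-g=g\Phi/a,\qquad\tau=\frac1D=\frac1{g^2\Phi}-\frac1g .
$$

We have $\Phi(k_0)=0$. By Lemma 2, $\Phi'(k)$ is comparable to $\sigma k^{s-1}$ on $(0,K]$. So the only poles of $\tau$ are at $\pm k_0$.

At distance at least $k_0/4$ from these poles, $|\tau|\lesssim1$ and $|\tau^{(l)}|\lesssim|k|^{\sigma-l}$. For $s<0$ this uses $|\Phi|\gtrsim|k|^s$ near zero. (The resulting change of decay exponent from $p$ to $2-p$ is known from disordered chains [12].)

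**The resonant coupling.** The momentum matrix of $H_{K,\delta}$ has nonnegative off-diagonal entries, and $E$ lies above its spectrum. Hence all entries of $\hat G(k)$ are nonnegative. Row $q$ of $(E-\hat H)\hat G=1$ then gives $G_q\ge\lambda\hat P_\delta(q)g/Y$. Using Eq. (3) and $c/k_0\le|q|\lesssim1/k_0$, we find

$$
k_0\lesssim G_q(k)\lesssim k_0 .
$$

Let $\chi$ be a smooth cutoff at scale $k_0$, equal to 1 on $|k-k_0|\le k_0/4$ and supported in $|k-k_0|<k_0/2$. Define

$$
R_0=e(q\hat x)(\chi G_q)(\hat k)+\text{h.c.},\qquad R_1=R-R_0 .
$$

Equation (9) with $R_0$ in place of $R$ has an explicit solution $\mathcal T_0$. On each pair of momenta $(k_0+t,-k_0+t)$ with $|t|\le k_0/2$, it is the inverse of

$$
\begin{pmatrix}D(k_0+t)&-\chi G_q\\-\chi G_q&D(k_0-t)\end{pmatrix}.
$$

Elsewhere $\mathcal T_0=\tau$.

The two diagonal entries have opposite signs. So the determinant has modulus $\gtrsim y^2$, where $y=|t|/k_0+k_0$. The entries are $\tilde O(y)$, and their $l$th derivatives are $\tilde O(k_0^{-l})$. The $l$th derivative of the inverse is therefore $\tilde O\big(y^{-1}(k_0y)^{-l}\big)$ for $l\le2$.

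Let $w=k_0^{1.2}$. With a smooth cutoff in $t$, split $\mathcal T_0=\mathcal T_{\rm n}+\mathcal T_{\rm f}$. The near part $\mathcal T_{\rm n}$ is supported in $|t|\le2w$, and the far part $\mathcal T_{\rm f}$ vanishes for $|t|\le w$. Equation (8) gives

$$
N_1(\mathcal T_{\rm n})\lesssim k_0^{-1},\qquad N_1(\mathcal T_{\rm f})\lesssim k_0^{-0.2}. \tag{10}
$$

**The remaining couplings.** Let $\xi$ be a smooth cutoff equal to 1 within $2w$ of $\pm k_0$ and supported within $4w$ of these points. In $\xi R_1\xi$ the harmonics $\pm q$ cancel. Any remaining harmonic $j$ has $j\alpha$ within $8w$ of $0$ or $\pm q\alpha$, with $j\ne0,\pm q$.

These integers form three $c/w$-separated sets. They satisfy $|j|\ge c/w$, because $|q|\ll1/w$. Thus $N_1(\xi R_1\xi)\lesssim w$, while $N_1(R_1)\lesssim K$.

Expand $\mathcal T=\sum_{r\ge0}\mathcal T_0(R_1\mathcal T_0)^r$ into near and far factors. Assign to each $R_1$ the square roots of the bounds (10) for its two neighbors. Up to $Y^C$, the resulting factors are:

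| Neighbors | Factor |
|---|---|
| near, near | $w/k_0=k_0^{0.2}$ |
| near, far | $Kk_0^{-0.6}\le k_0^{0.1}$ |
| far, far | $Kk_0^{-0.2}\le k_0^{0.5}$ |

The series therefore converges. It solves Eq. (9) and has $N_1(\mathcal T)\lesssim1/k_0$.

Finally, in position space $\|\xi Ge_0\|_2\lesssim w^{1/2}$ and $\|\Pi Ge_0\|_2\lesssim K^{1/2}$. The same expansion gives

$$
|\gamma^{\rm new}-\gamma|=|\langle Ge_0,\mathcal TGe_0\rangle|\lesssim w/k_0+Kk_0^{-0.2}\lesssim k_0^{0.2}.\qquad∎
$$

## Appendix C: Localized states on the peaks

We prove Lemma 4. Here $\lesssim$ hides powers of $Z$ whose exponents do not depend on $C_1$.

Tracking a symmetric pair of resonant phases is standard in multiscale analysis [5,13]. Elimination of sparse sites on geometric scales is used for monotone potentials in Ref. [7]. Our potential is singular at 0, so we treat that point as a third resonance.

**Reduction to the peaks.** By a Neumann series, the hypotheses persist on an interval $I$ of length $Z^{-C}$ centered at $E_*$. In doing so we replace $Z$ by $2Z$ in the bounds on $G$, and $1/10$ by $1/9$.

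Let $b=\mu P^\delta$, let $Q$ be the off-diagonal part of the position matrix $G$, and put $D=1/b-\gamma$ and $\tau=1/D$. Suppose $z\in\ell^1$ solves

$$
z=\tau(\hat x)Qz, \tag{11}
$$

read as $Dz=Qz$ at poles of $\tau$. Then $\phi=Gz\in\ell^1$ satisfies $b\phi=z$. So $\phi$ lies in the domains of both terms of the Hamiltonian and solves the eigenvalue equation.

By Eq. (4), $\Phi=1/\gamma-b$ differs from $\mu(P(x_0)-P(x))$ by at most $\mu\sigma x_0^s/9$. Hence $\Phi$ vanishes at a point of $[0.8x_0,1.25x_0]$. Outside $\mathcal N=\{x_0/2\le|x|\le2x_0\}$ we have $|\Phi|\gtrsim1+b$.

We also have $|b'|\lesssim(1+b)/|x|$. On $\mathcal N$ we have $1\lesssim b\lesssim1$ and $|b'|\gtrsim1/x_0$. Finally, $\partial_\theta G=G\mu P_\delta'(\hat x)G$. These facts give, for some $L\lesssim1$,

$$
\begin{gathered}
|Q_{jl}|+\delta|\partial_\theta Q_{jl}|\le L|j-l|^{-1-\sigma},\\
|\tau|+|x\tau'|\le L\ \text{ off }\mathcal N,\qquad \frac1{Lx_0}\le|D'|\le\frac L{x_0}\ \text{ on }\mathcal N .
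\end{gathered}\tag{12}
$$

**Choice of phases.** We have $\partial_ED=\|Ge_0\|^2\ge\gamma^2\gtrsim1$. So there is an interval $J$ of length $x_0Z^{-C}$, around the positive zero of $D(\cdot\,;E_*)$, such that $D(\theta;I)\supset[-\delta,\delta]$ for all $\theta\in J$. Let $\Theta$ consist of those $\theta\in J$ with

$$
|l\alpha+r\theta|_{\mathbb T}\ge\kappa|l|^{-1-\sigma/4}\qquad(l\ne0,\ r=0,1,2).
$$

For small $\kappa$, a violation requires $r\ne0$ and $|l|\ge c/x_0$. In a dyadic range $|l|\sim\Lambda$, at most $C(\Lambda|J|+1)$ integers can cause a violation in $J$. The excluded measure is thus at most $C\kappa(|J|/\sigma+x_0)$. This is less than $|J|/2$ for some $\kappa\gtrsim1$.

Fix $\theta\in\Theta$ and write $\theta_j=\theta+j\alpha$. Put $d_n=2^{-n}\delta$, and let $W_n$ be the open $d_n$-neighborhood of $\{0,\pm\theta\}$. We say that site $j$ is in $W_n$ if $\theta_j\in W_n$.

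Sites in $W_n$ are at least $(\kappa/2d_n)^{1/(1+\sigma/4)}$ apart. For each such site $j$, the sum of $|j-l|^{-1-\sigma}$ over the other sites $l$ in $W_n$ is at most

$$
m_n=C\sigma^{-1}\kappa^{-2}2^{-n\sigma/2}d_n .
$$

Define a matrix $\pi$ on these sites by $\pi_{jl}=|j-l|^{-1-\sigma}$ and $\pi_{jj}=m_n$. Splitting according to which of two steps is longer gives $\pi^2\le Cm_n\pi$ entrywise.

**Iteration.** Choose smooth even cutoffs $0\le\chi_n\le1$, supported in $W_{n+1}$ and equal to 1 on $W_{n+2}$, with $|\chi_n'|\le C/d_n$. Start from $(Q_0,\tau_0,D_0)=(Q,\tau,D)$ and define

$$
\begin{gathered}
t_n=(1-\chi_n)\tau_n,\qquad Q_n(1-t_nQ_n)^{-1}=\Sigma_n(\hat x)+Q_{n+1},\\
D_{n+1}=D_n-\Sigma_n,\qquad\tau_{n+1}=\frac{\chi_n}{D_n-\chi_n\Sigma_n}.
\end{gathered}
$$

Here $\Sigma_n$ is the diagonal part. The matrices are defined at every phase, with the windows held fixed. Translation covariance and reflection symmetry make $\Sigma_n$ an even function on $W_n$.

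Let $\nu_i=\delta^{1/2}2^{-i\sigma/2}$, so that $\sum_i\nu_i\le1/2$. We claim that there are nested closed intervals $I_n\subset I$ on which the following hold.

1. On the sites in $W_n$, $|Q_n|\le(2-2^{-n\sigma/2})L\pi$, and its phase derivative is bounded by $2L\pi/d_n$.
2. For $i<n$, $|\Sigma_i|\le\nu_id_i$ and $|\Sigma_i'|\le\nu_i$ on $W_i$.
3. The function $E\mapsto D_n(\theta;E)$ maps $I_n$ onto $[-d_n,d_n]$.

The case $n=0$ follows from Eq. (12) and the choice of $J$. Assume the claims at stage $n$.

The denominator of $\tau_n$ differs from $D$ by a function of size at most $\delta$, with derivative at most $C$. Off $\mathcal N$, Eq. (12) therefore gives $|\tau_n|\le2L$ and $|t_n'|\le CL^2/d_n$.

On $\mathcal N\cap\operatorname{supp}t_n$, put $y=||x|-\theta|\ge d_n/4$. Claim 2 gives $|\Sigma_i(x)-\Sigma_i(\theta)|\le2\nu_iy$. (Use the derivative bound if $y<d_i$, and the size bound otherwise.) By claim 3 and Eq. (12), the denominator has modulus at least $y/(2Lx_0)$.

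In both regions we conclude that

$$
|t_n|+d_n|t_n'|\le CL^3\delta/d_n .
$$

The series for $(1-t_nQ_n)^{-1}$ thus has ratio

$$
\eta_n=CL^4\delta\,m_n/d_n\lesssim\delta\,2^{-n\sigma/2}.
$$

The correction to $Q_n$ is at most $CL\eta_n\pi$, and its derivative is at most $CL\eta_n\pi/d_n$. For large $C_1$, the off-diagonal entries give claim 1 at stage $n+1$, and the diagonal entries give claim 2. Since $|\Sigma_n|\le d_n/2$, continuity in $E$ gives an interval $I_{n+1}$ satisfying claim 3.

**The eigenvector.** Take $E(\theta)=\min\bigcap_nI_n$. Choosing the leftmost minimal interval at each stage makes the construction measurable in $\theta$.

For large $N$ put $z_N=e_0$ and $z_n=(1-t_nQ_n)^{-1}z_{n+1}$. Then $z_n(0)=1$ and $\|z_n-e_0\|_1\lesssim\delta$. Each $z_n$ converges in $\ell^1$ as $N\to\infty$. By construction,

$$
z_n=z_{n+1}+t_nQ_nz_n,\qquad Q_nz_n=(\Sigma_n+Q_{n+1})z_{n+1}.
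$$

So at any given site, the equation $z_{n+1}=\tau_{n+1}Q_{n+1}z_{n+1}$ implies $z_n=\tau_nQ_nz_n$.

Each site $j\ne0$ lies outside $W_N$ for large $N$, and there the level-$N$ equation is trivial. At $j=0$, the residual $D_nz_n-Q_nz_n$ is independent of $n$ and equals $D_N(\theta)$, which tends to zero. Hence $z=\lim z_0$ solves Eq. (11).

We need one more bound. Consider the sites with $|\theta_j|<x_0/4$ and $d_{n+2}\le|\theta_j|<d_{n+1}$. At these sites $z=z_n=\tau_nQ_nz_n$, so their total $\ell^1$ weight is at most $CL^2m_n$. Summing over $n$ gives

$$
\sum_{|\theta_j|<x_0/4}|z(j)|/|\theta_j|\lesssim1 . \tag{13}
$$

**Dependence on the phase.** Let $\theta,\theta'\in\Theta$, put $h=|\theta-\theta'|$, and mark the quantities at $\theta'$ with a prime. Then

$$
(E(\theta)-E(\theta'))\langle\phi,\phi'\rangle=\sum_j\mu\big(P(\theta_j)-P(\theta_j')\big)\phi(j)\phi'(j).
$$

Split $\mu P=\mu P_\delta+b$. The first part contributes $\lesssim h/\delta$. The contributions of $b$ are as follows.

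- The site $j=0$ contributes $\gtrsim h/x_0$ in modulus, because $\phi(0)=1/b(\theta)$.
- The other sites with $x_0/4\le|\theta_j|\le2\delta$ contribute $\lesssim h\delta/x_0$. Indeed, by Eq. (2) and the bound on $z-e_0$, their total $\ell^1$ weight in $\phi$ is $\lesssim\delta$.
- For $|\theta_j|<x_0/4$, the summand has modulus $|1/b(\theta_j)-1/b(\theta_j')|\,|z(j)z'(j)|\lesssim h|z(j)|/|\theta_j|$. By Eq. (13), these sites contribute $\lesssim h$.

The first item dominates, since $x_0\le\delta^2$ and $\delta\le Z^{-C_1}$. As $|\langle\phi,\phi'\rangle|\lesssim1$, we obtain $|E(\theta)-E(\theta')|\ge h$. ∎

## Appendix D: Extended states from duality

We prove Lemma 5. By ergodicity, almost every orbit visits $\Theta$. Translates of the vectors $\phi_\theta$ then give the localized states.

For the extended states we follow the duality argument of Ref. [14]. The unitary map

$$
(\mathcal U\xi)(x,n)=\sum_j\int\xi(k,j)\,e\big(nk+j(x+n\alpha)\big)\,dk
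$$

on $L^2(\mathbb T\times\mathbb Z)$ exchanges the kinetic and potential terms. It therefore intertwines the direct integral of $H(k)$ with that of the dual operator $\tilde H(x)$.

Normalize each $\phi_k$ in $\ell^2$, set $\phi_k=0$ off $\Theta$, and let $\Psi=\mathcal U\phi$. For each $x$, the vector $\Psi_x$ is a superposition of Bloch waves $e(nk)f_k(x+n\alpha)$ with $f_k$ continuous. For bounded Borel $F$,

$$
\int e(lx)\langle\Psi_x,F(\tilde H(x))\Psi_x\rangle\,dx=\int_\Theta F(E(k))\,\langle\phi_k,\phi_{k+l\alpha}(\cdot-l)\rangle\,dk .
$$

If $k$ and $k+l\alpha$ both lie in $\Theta$, the two vectors on the right are eigenvectors of $H(k)$. For $l\ne0$ their eigenvalues differ, so the right side vanishes.

Letting $F$ range over a countable dense family of continuous functions, we find that for almost every $x$ the spectral measure of $\Psi_x$ is the image of Lebesgue measure on $\Theta$ under $k\mapsto E(k)$. This measure is nonzero. It is absolutely continuous because $|E(k)-E(k')|\ge|k-k'|$. ∎
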